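\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}^+(2,\mathbb R)}
\DeclareMathOperator{\Col}{Col}

\title{Diamonds of orbit closures and Abel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
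We give short proofs of the two main theorems of Apisa and Wright on diamonds, which recognize a $\GL$-orbit closure as a locus of covers from two of its degenerations. Hyperelliptic involutions are produced by Abel's theorem, and covering maps are compared by counting triangles.
\end{abstract}

\tableofcontents

\section{Introduction}

Orbit closures of translation surfaces are linear in period coordinates \cite{EM,EMM} and algebraic \cite{Fil}; we call them invariant subvarieties. Apisa and Wright \cite{AW} discovered that an invariant subvariety can often be identified from two compatible degenerations, and this became a basic step in their classification in high rank \cite{AWhigh}. Their proofs rest on long inductions with many cases. The purpose of this paper is to replace them by a few direct arguments.

\subsection{Diamonds}

A \emph{surface} is a translation or half-translation surface with a finite nonempty set $\Sigma$ of \emph{vertices}: its zeros, its poles, and possibly some marked points. Cylinders are open, contain no vertices, and are maximal. If $\bfC$ is a collection of parallel cylinders with heights $h_k$ and consistently oriented core curves $\gamma_k$, its \emph{standard shear} is the class $\sigma_\bfC=\sum h_k\gamma_k^*$. Complex multiples of this class shear and dilate $\bfC$. We write $\Col_\bfC X$ for the result of shrinking $\bfC$ to height zero, perpendicularly to the core curves.

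A cylinder is \emph{generic} for an invariant subvariety if its boundary saddle connections stay parallel to it under all small deformations in that subvariety. A \emph{generic diamond} $(X,\cM,\bfC_1,\bfC_2)$ consists of a surface $X$ in an invariant subvariety $\cM$ of Abelian or quadratic differentials, and two collections of generic cylinders, such that:
\begin{enumerate}
\item $\bfC_1$ and $\bfC_2$ are disjoint and have no boundary saddle connection in common;
\item the cylinders of $\bfC_i$ stay parallel in $\cM$, and $\sigma_i=\sigma_{\bfC_i}$ is tangent to $\cM$, while the standard shear of no smaller nonempty subcollection is;
\item $X_i=\Col_{\bfC_i}X$ lies in a boundary component $\cM_i$ of dimension $\dim\cM-1$.
\end{enumerate}
Collapsing both collections gives the \emph{base} $Y$ of the diamond.

\subsection{Full loci of covers}

A \emph{cover} $f:X\to Z$ is a branched cover of half-translation surfaces which sends vertices to vertices, and for which every marked point of $Z$ is the image of a vertex. Deforming $Z$ in its stratum deforms $X$. The closure of the resulting set of surfaces is a \emph{full locus of covers}. (One takes the closure because images of distinct vertices may collide.) The locus satisfies \emph{Assumption CP} if, for these covers, the preimage of each cylinder is a union of cylinders.

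\begin{thm}[{\cite[Theorem 1.1]{AW}}]\label{T:full}
Let $(X,\cM,\bfC_1,\bfC_2)$ be a generic diamond with connected base. If $\cM_1$ and $\cM_2$ are full loci of covers satisfying Assumption CP, then $\cM$ is a full locus of covers of a stratum of Abelian or quadratic differentials.
\end{thm}

\subsection{Abelian and quadratic doubles}

A \emph{double} is a full locus of covers $X\to X/I$, where $(X,\omega)$ is a connected translation surface and $I$ is an involution preserving $\Sigma$. It is \emph{Abelian} if $I^*\omega=\omega$ and \emph{quadratic} if $I^*\omega=-\omega$. In the next theorem Assumption CP may fail and the base may be disconnected.

\begin{thm}[{\cite[Theorem 1.2]{AW}}]\label{T:double}
Let $(X,\cM,\bfC_1,\bfC_2)$ be a generic diamond in which $\cM_1$ and $\cM_2$ are doubles. Then $\cM$ is a full locus of covers. Moreover, either $\cM$ is a double, or it has codimension one in a full locus of double covers of a stratum. This stratum is Abelian unless both $\cM_i$ are quadratic doubles.
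\end{thm}

\begin{rem}
The last sentence follows the detailed statements \cite[Theorems 7.1 and 10.1]{AW}. Their abbreviated Theorem 1.2 mentions only Abelian strata at this point, but the exception is needed. Add $m\geq2$ free marked points to the codimension one hyperelliptic locus in $\cQ(4,-1^4)$ and pass to holonomy double covers. Both sides of the resulting diamond are doubles of $\cQ(2,0^m,-1^2)$, while $\cM$ has codimension $m$ among double covers of $\cH(2,0^{2m})$.
\end{rem}

\subsection{Additional remarks}

\head{Context.}
The only earlier proofs we know are those in \cite{AW}. We use no result proved there or depending on that paper. For Theorem \ref{T:full} we need only the general facts recalled in Section \ref{S:pre}. In particular we do not need minimal covers, or the classifications of hyperelliptic components, periodic points, or full rank subvarieties. Theorem \ref{T:double} uses one further result, from \cite{AWmarked}. We do not treat the supplementary statements of \cite{AW}, such as those on disconnected sides.

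\head{Techniques.}
There are three simplifications.

First, when both sides of a diamond are strata, the top is cut out by at most one equation, equating two saddle connections. By Filip's torsion theorem, the result underlying algebraicity, every holomorphic one-form satisfies this equation. Abel's theorem then gives a function of degree two. This replaces \cite[Sections 5--7]{AW}. The use of torsion to constrain points on flat surfaces goes back to M\"oller \cite{Mol}.

Second, under Assumption CP the points lying over vertices are exactly the points in no cylinder. So the two covers of the base respect a common triangulation, and one count compares them in every rank. This replaces \cite[Sections 8.2 and 8.3]{AW}. Points in no cylinder were studied by Nguyen, Pan and Su \cite{NPS}, and our induction for them is modelled on the treatment of periodic points in \cite{AWmarked}.

Third, for doubles, the two involutions of the base act in the same way on cohomology, up to sign. Together with Abel's theorem this replaces most of \cite[Sections 9 and 10]{AW}.

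We keep three ideas from \cite{AW} and prove what we need of them. They are the Diamond Lemma, the simplification of a subsurface by collapsing simple cylinders, and the combination of a rel deformation with ``overcollapsing'' used in Section \ref{SS:exc}.

\head{Organization.}
Section \ref{S:strata} treats diamonds whose sides are strata, and Section \ref{S:glue} reduces to this case when the two covers agree on the base. Theorems \ref{T:full} and \ref{T:double} are proved in Sections \ref{S:full} and \ref{S:double}, which are independent of each other.

\head{Conventions.}
Surfaces are connected, except possibly those obtained by collapsing. Where an invariant subvariety has several branches, we fix one. Throughout, $\{i,j\}=\{1,2\}$.

\section{Preliminaries}\label{S:pre}

\subsection{Orbit closures}

Let $T_Z$ be the tangent space to the stratum of $Z$. If $Z$ has trivial holonomy, then $T_Z=H^1(Z,\Sigma;\bC)$ and we set $\delta(Z)=1$. Otherwise $T_Z$ is the anti-invariant part of the relative cohomology of the holonomy double cover, and $\delta(Z)=0$. If $Z$ is divided into $t$ triangles by saddle connections, then
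\begin{equation}\label{E:dim}
2\dim T_Z=t+2\delta(Z).
\end{equation}
An invariant subvariety $\cM$ is the full locus defined by $f:X\to Z$ exactly when $T_X\cM=f^*T_Z$.

Call a saddle connection in $\overline\bfC$ \emph{vanishing} if it is perpendicular to the core curves. Then $T_{\Col_\bfC X}$ is the subspace of $T_X$ annihilating the vanishing saddle connections. Let $p$ be the projection to absolute cohomology. The following results are applied to quadratic differentials through the holonomy double cover.

\begin{thm}\label{T:tools}
Let $(X,\omega)$ lie in an invariant subvariety $\cM$.
\begin{enumerate}
\item[(a)] {\rm\cite{AEM}} The space $p(T\cM)$ is symplectic. Half its dimension is called the rank.
\item[(b)] {\rm\cite[Theorem 1.1]{Wcyl}} The standard shear of the set of all cylinders in a given direction is tangent to $\cM$.
\item[(c)] {\rm\cite{MW}, \cite[Theorems 1.2, 1.3]{CW}} If $\sigma_\bfC\in T\cM$ and $\overline\bfC\ne X$, then $X'=\Col_\bfC X$ lies in an invariant subvariety with tangent space $T\cM\cap T_{X'}$. The projection of this space to any component of $X'$ is also the tangent space of an invariant subvariety.
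\item[(d)] {\rm\cite[Corollary 1.6]{MW}} If $p$ is injective on $T\cM$, then cylinders that stay parallel in $\cM$ have a constant ratio of moduli.
\item[(e)] {\rm\cite[Theorem 1.3, Remark 1.5]{Fil}} Suppose $T\cM$ is defined over $\bQ$ and $\beta\in H_1(X,\Sigma;\bZ)$ annihilates $T\cM\cap\ker p$. Then there is $\alpha\in H_1(X;\bQ)$ with $\int_\beta\eta=\int_\alpha\eta$ for every holomorphic one-form $\eta$ whose class lies in $p(T\cM)$.
\end{enumerate}
\end{thm}

Marked points are allowed in (e), since they become zeros on a suitable branched cover. By (a), if two disjoint non-parallel collections have standard shears tangent to $\cM$, then $\cM$ has rank at least two: the two shears span an isotropic plane in $p(T\cM)$.

\subsection{Strata}

A \emph{slit piece} is a subsurface $P$ with trivial holonomy bounded by two saddle connections $a,b$. Gluing $a$ to $b$ gives a translation surface. Any deformation of it that fixes the period of $a$ extends to the ambient surface, fixing the complement of $P$.

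\begin{lem}\label{L:slit}
After an arbitrarily small deformation, a slit piece $P$ contains a simple cylinder, that is, one with a single saddle connection on each side. If a saddle connection inside $P$ stays parallel in the stratum to one outside $P$, then it is homologous to $a$ and divides $P$ into two slit pieces.
\end{lem}

\begin{proof}
Deform the glued surface to be square-tiled, up to scale. It then has a cylinder parallel to $a$, which a further generic deformation makes simple. In the second statement, the period of the saddle connection is fixed whenever that of $a$ is, so the two are homologous.
\end{proof}

\begin{thm}[{Masur--Zorich \cite[Theorems 1, 2]{MZ}}]\label{T:MZ}
Let $D$ be a cylinder on $Z$ that is generic for the stratum, with $\overline D\neq Z$. Each side of $D$ is one of the following:
\begin{enumerate}
\item[(i)] a single saddle connection;
\item[(ii)] a \emph{fold}, meaning a saddle connection between two poles, traversed twice;
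\item[(iii)] two saddle connections of equal length, bounding a slit piece not containing $D$.
\end{enumerate}
Only (i) occurs if $Z$ has trivial holonomy or the side contains a marked point.
\end{thm}

Marked points do not appear in \cite{MZ}. Since they move freely, a marked point on a side of a generic cylinder is the only vertex there, and the other sides are unaffected by forgetting marked points.

A \emph{simple envelope} has sides of types (i) and (ii), and a \emph{complex envelope} has sides of types (iii) and (ii). Given a side of $D$ that is not a fold, every vanishing saddle connection has an end on it. So there are at most two vanishing saddle connections, and at most one if some side has type (i). If there is at least one, then, since genericity keeps their periods proportional,
\begin{equation}\label{E:split}
T_Z=T_{\Col_DZ}\oplus\bC\sigma_D.
\end{equation}

The strata of dimension two are $\cH(0)$ and $\cQ(-1^4)$. Those of dimension three are $\cH(0,0)$, $\cQ(0,-1^4)$ and $\cQ(2,-1^2)$. In these three strata, two parallel cylinders are respectively two simple cylinders, two simple envelopes, or a simple cylinder and a complex envelope.

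\section{Diamonds with two strata}\label{S:strata}

The goal of this section is the following.

\begin{prop}\label{P:strata}
Let $D_1,D_2$ be disjoint cylinders on $Z$ with no common boundary saddle connection, each having a vanishing saddle connection. Suppose that $Z_i=\Col_{D_i}Z$ is connected and that $D_j$ is generic for the stratum of $Z_i$. Then $L=T_{Z_1}+T_{Z_2}$ has codimension at most one in $T_Z$. If $L$ is the tangent space of an invariant subvariety, then that subvariety is a full locus of covers.
\end{prop}

For any surface $Z$, let $(R,\omega)$ be $Z$ itself if $\delta(Z)=1$. Otherwise let it be the holonomy double cover, with involution $J$. In the first case, references to $J$ below are to be omitted.

\begin{lem}\label{L:abel}
Let $0\neq\beta\in H_1(R,\Sigma;\bZ)$ satisfy $J\beta=-\beta$, and suppose the hyperplane $\ker\beta\subset T_Z$ is the tangent space of an invariant subvariety $\cN$. Then $\partial\beta\neq0$.

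If $\beta$ is a sum of two oriented saddle connections, then $\partial\beta$ is the divisor of a degree two function on $R$, whose deck involution $\iota$ commutes with $J$, and $\cN$ is a full locus of covers.
\end{lem}

\begin{proof}
If $\partial\beta=0$, then $p(T\cN)$ is a hyperplane in the symplectic space $p(T_Z)$, contrary to Theorem \ref{T:tools}(a). So $\partial\beta\ne0$. Hence $\beta$ is nonzero on $T_Z\cap\ker p$, and $p(T\cN)=p(T_Z)$.

We claim that $\int_\beta\eta=0$ for every holomorphic one-form $\eta$, on $R$ and on all nearby surfaces of $\cN$. Theorem \ref{T:tools}(e) provides a rational class $\alpha$ at each point. By Baire's theorem and analyticity, a single $\alpha$ serves near $Z$. Taking $\eta=\omega$ at all these points shows that $\alpha$ annihilates $p(T\cN)$. This proves the claim for $\eta\in p(T_Z)$. For $J$-invariant $\eta$ it follows from $J\beta=-\beta$.

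By Abel's theorem, $\partial\beta$ is the divisor of a nonconstant function $F$. If $\beta$ is a sum of two paths, $F$ has degree at most two, hence exactly two since $R$ is not a sphere. As $F\circ J$ is a multiple of $1/F$, the involutions $\iota$ and $J$ are distinct and commute. Since $\iota^*\omega=-\omega$, we get a cover $\pi:Z\to W=R/\langle\iota,J\rangle$, where we mark the images of the vertices. This applies to all nearby surfaces, so at a generic one $T\cN\subset\pi^*T_W$.

Conversely, $\iota$ fixes $\partial\beta$, so $\beta-\iota\beta$ is an absolute cycle. All holomorphic one-forms vanish on it, so it is null-homologous. Classes pulled back from $W$ are negated by $\iota$, and therefore vanish on $\beta$. Thus $T\cN=\pi^*T_W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:strata}]
Let $Z'$ be the result of collapsing both cylinders. By \eqref{E:split}, $T_{Z_i}=T_{Z'}\oplus\bC\sigma_{D_j}$. Hence $L=T_{Z_i}\oplus\bC\sigma_{D_i}$ for each $i$. Since $D_i$ has at most two vanishing saddle connections, $L$ has codimension at most one.

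We may suppose $L\neq T_Z$. Then each $D_i$ has two vanishing saddle connections, and by \eqref{E:split} $D_1$ is not generic for the stratum of $Z$. So $D_1$ has a side $a\cup b$, of type (iii) on $Z_2$, for which the equation $a=b$ is nontrivial on $T_Z$. In particular $\delta(Z)=0$. The equation holds on $L=T_{Z_2}\oplus\bC\sigma_{D_2}$, and so defines $L$. Orient $a$ and $b$ along the side and lift them to $R$, so that $a+b$ is homologous to a lifted core curve.

\head{Case 1: $a\cup b$ bounds a subsurface of $Z$.}
The preimage of this subsurface shows that $(1+J)(a+b)=0$. So $\beta=a+Jb$ satisfies $J\beta=-\beta$. Anti-invariant classes take the same value on $\beta$ as on $a-b$, so $L=\ker\beta$. Now apply Lemma \ref{L:abel}.

\head{Case 2: it does not.}
On $Z_2$ the side $a\cup b$ bounds a slit piece $P$. The image of $\overline D_2$ in $Z_2$ consists of boundary saddle connections of $D_2$ glued in pairs. They stay parallel under all deformations in $T_{Z_2}=T_{Z'}\oplus\bC\sigma_{D_1}$. As we are not in Case 1, some lie inside $P$ and some outside. By Lemma \ref{L:slit}, $Z$ has a slit piece $P'$ bounded by $a$ and a boundary saddle connection of $D_2$.

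Find a simple cylinder in $P'$ using Lemma \ref{L:slit}. If $a$ is not one of its sides, shear it until it has a vanishing saddle connection, and collapse it. Its shear lies in $L$. So by \eqref{E:split} and Theorem \ref{T:tools}(c), the equation $a=b$ again defines an invariant subvariety of codimension one. Each step lowers the number of triangles in $P'$, so eventually $a$ is a side of a simple cylinder. Then $a$ and $a+b$ are both absolute cycles on the double cover, and so is $(1-J)(a-b)$. This contradicts the first assertion of Lemma \ref{L:abel}.
\end{proof}

\section{The Diamond Lemma}\label{S:glue}

Fix a diamond as in Theorem \ref{T:full} or \ref{T:double}. By Theorem \ref{T:tools}(c), $T\cM_i=T\cM\cap T_{X_i}$, and this space contains $\sigma_j$ but not $\sigma_i$. Hence
\begin{equation}\label{E:TM}
T\cM=T\cM_i\oplus\bC\sigma_i=T\cM_1+T\cM_2.
\end{equation}
So every surface of $\cM$ near $X$ gives a diamond with the same subvarieties, after small shears of the $\bfC_i$, and we may perturb $X$ when convenient.

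Let $f_i:X_i\to Z_i$ be the cover defining $\cM_i$, and let $S_i$ be the image of $\overline\bfC_i$ in $X_i$ or in $Y$. Every point of $\overline\bfC_1\cap\overline\bfC_2$ is a vertex. Therefore $S_1$ and $S_2$ meet only at vertices, and collapsing one collection does not change how the sides of the other are divided into saddle connections.

Assumption CP for $f:X\to Z$ can be restated as follows:
\begin{equation}\label{E:CP}
\text{no point of $f^{-1}(\Sigma_Z)$ lies in a cylinder of $X$.}
\end{equation}
Indeed, the components of preimages of cylinders are the maximal flat annuli avoiding $f^{-1}(\Sigma_Z)$.

\begin{lem}\label{L:setup}
We have $\overline\bfC_j=f_i^{-1}(\overline D_j)$ for a single cylinder $D_j$, which is generic for the stratum of $Z_i$. Collapsing it gives a cover $g_i:Y\to Y_i=\Col_{D_j}Z_i$ with $g_i^*T_{Y_i}=T\cM\cap T_Y$. If $\cM_i$ satisfies Assumption CP, so do $g_i$ and its deformations.
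\end{lem}

\begin{proof}
Under either hypothesis, the cylinders over a given cylinder of $Z_i$ always have equal heights. As $\bfC_j$ can be dilated in $\cM_i$, it contains all of them or none. Their standard shear is tangent to $\cM_i$, so by minimality $\bfC_j$ lies over a single cylinder $D_j$.

Since $\bfC_j$ is generic, $D_j$ is generic provided that the unmarked points of $f_i^{-1}(\Sigma_{Z_i})$ on the sides of $\bfC_j$ stay on these sides. For a double, such a point is the midpoint of a saddle connection preserved by the involution. Under Assumption CP, if a deformation moved such a point off its side, then that deformation or its opposite would move it into a cylinder, contrary to \eqref{E:CP}.

The map $f_i$ respects the perpendicular segments being collapsed, so it induces $g_i$. Pulling back \eqref{E:split} gives $T\cM_i=g_i^*T_{Y_i}\oplus\bC\sigma_j$, and intersecting with $T_Y$ gives the formula. Finally, a violation of \eqref{E:CP} after the collapse would already be present shortly before it.
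\end{proof}

\begin{lem}[cf.\ the Diamond Lemma of \cite{AW}]\label{L:glue}
If $g_1$ and $g_2$ have the same fibers, then there is a cover $f:X\to Z$ that collapses to $f_1$ and $f_2$. The subvariety $\cM$ has codimension at most one in the full locus defined by $f$, and is itself a full locus of covers.
\end{lem}

\begin{proof}
Identify $Y_1$ with $Y_2$ so that $g_1=g_2=g$. Both $S_i$ are unions of fibers of $g$. The surface $Z_i$ is obtained from $Y_i$ by cutting along $g(S_j)$ and inserting $D_j$. These two operations involve different segments, so we can perform both, obtaining a surface $Z$. Define $f$ to be $f_2$ on $\bfC_1$, $f_1$ on $\bfC_2$, and $g$ elsewhere. The definitions match along every segment, so $f$ is a cover once we mark the images of the vertices.

Now $Z,D_1,D_2$ are as in Proposition \ref{P:strata}, and $T\cM=f^*L$ by \eqref{E:TM}. If $T\cM=f^*T_Z$ we are done. Otherwise $L$ is a hyperplane and equals $(f^*)^{-1}T\cM$. It is then the tangent space of an invariant subvariety, formed by the deformations of $Z$ whose covers lie in $\cM$. This subvariety is a full locus of covers, and composing with $f$ shows that $\cM$ is one too.
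\end{proof}

\section{Diamonds of full loci of covers}\label{S:full}

Assume the hypotheses of Theorem \ref{T:full}. By Lemma \ref{L:glue}, the theorem follows from the next two propositions.

\begin{prop}\label{P:unique}
The sets $g_1^{-1}(\Sigma_{Y_1})$ and $g_2^{-1}(\Sigma_{Y_2})$ coincide. Either $g_1$ and $g_2$ have the same fibers or, after reindexing, $Y_1\in\cH(0)$ and $Y_2\in\cQ(-1^4)$.
\end{prop}

\begin{prop}\label{P:exc}
If $Y_1\in\cH(0)$ and $Y_2\in\cQ(-1^4)$, then $\cM$ is a full locus of covers of $\cQ(3,-1^3)$.
\end{prop}

\subsection{Points that lie in no cylinder}

\begin{lem}\label{L:points}
If $Z$ has dense orbit in its component of a stratum, then every point of $Z$ other than a vertex lies in a cylinder.
\end{lem}

\begin{proof}
We induct on $\dim T_Z$. Suppose $z$ is a counterexample, and let $\cP$ be the orbit closure of $Z$ with $z$ marked. Lying in a cylinder is an open invariant condition, so it fails for $z$ throughout $\cP$. The map from $\cP$ to the stratum is dominant and locally linear, hence a submersion. So we may perturb $Z$ freely.

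The shear of each single cylinder is tangent to $\cP$. Indeed, by Theorem \ref{T:tools}(b) the sum $\sum h_k\gamma_k^*$ over all cylinders in its direction is tangent, and the heights $h_k$ can be varied independently.

Take $Z$ generic. Suppose it has a cylinder $E$ such that either $z\notin\overline E$, or $E$ is simple and $\overline E\ne Z$. Shear $E$ until it has a vanishing saddle connection, and collapse it. The point $z$ does not become a vertex. By \eqref{E:split}, the component containing $z$ is a generic surface in a smaller stratum, so by induction $z$ lies in a cylinder. It then does so shortly before the collapse, a contradiction.

So $z$ lies on the boundary of every cylinder. Perturb $Z$ to have as many disjoint cylinders as possible, say $r$, and to be generic. These cylinders all have $z$ on their boundaries, so they are parallel and $r\le2$. Their closures cover $Z$, since otherwise a nearby square-tiled surface would have a further cylinder parallel to them. A deformation fixing one saddle connection in their direction fixes all of them, and so is a combination of the $r$ shears. Thus $\dim T_Z\le3$.

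Generic surfaces in $\cH(0,0)$ and $\cQ(2,-1^2)$ have a simple cylinder as above. On the square torus and the square pillowcase, each non-vertex lies in the horizontal or the vertical cylinder. For $\cQ(0,-1^4)$, lift to the torus $\bC/\bZ[i]$, on which the marked point has preimages $\pm x$. In each of the directions $1,i,1+i$, the point $z$ borders both cylinders, so it lies on the closed geodesic through $x$ or $-x$. Two of these three geodesics pass through the same point $\pm x$, and they meet nowhere else. So $z$ is a vertex, a contradiction.
\end{proof}

\subsection{Counting triangles}

\begin{proof}[Proof of Proposition \ref{P:unique}]
By Lemma \ref{L:setup}, the deformations of $Y_1$ and $Y_2$ induce the same deformations of $Y$. For almost all of them, Lemma \ref{L:points} and \eqref{E:CP} identify $g_i^{-1}(\Sigma_{Y_i})$ with the set of points of $Y$ lying in no cylinder. By continuity the two preimages always coincide. Mark this set on $Y$.

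After applying a generic linear map, the Delaunay decompositions of $Y$, $Y_1$ and $Y_2$ are triangulations. The first is the pullback of each of the others, because the Delaunay condition is local. Consider the equivalence relation on triangles of $Y$ generated by having the same image under $g_1$ or $g_2$. Equivalent triangles are identified by a map $z\mapsto\pm z+c$, which is unique because a triangle has no central symmetry. Their neighbors across corresponding sides are again equivalent.

The equivalence classes therefore glue to a connected surface $W$ made of $t$ triangles. Among their sides, $e$ pairs are glued together, and the remaining $k=3t-2e$ are each folded in half, creating a pole. There are covers $\pi_i:Y_i\to W$, of degrees $d_i$, with $\pi_1g_1=\pi_2g_2$.

Under deformations of $Y_i$ both covers of $Y$ persist, so equivalent triangles stay congruent. Hence $\dim T_{Y_i}=\dim T_W$. Subdividing at the $k$ new poles gives $t+k$ triangles on $W$, so \eqref{E:dim} yields
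\[
d_it+2\delta(Y_i)=t+k+2\delta(W).
\]
If $k=0$, then $d_1=d_2=1$ because $\delta(W)\le\delta(Y_i)$, and we are done.

If $k>0$, then $\delta(W)=0$, and $d_i$ is even because $Y_i$ has no folded side. The equation becomes
\[
(d_i-2)t+2\delta(Y_i)=2(t-e).
\]
The dual graph of $W$ is connected, so $t-e\le1$. This leaves three possibilities.
\begin{enumerate}
\item $e=t$, $d_i=2$, $\delta(Y_i)=0$. The dual graph has one cycle. So $W$ has exactly two double covers that are branched over the $k$ new poles and otherwise only over corners of triangles. One is the holonomy cover, and $Y_i$ is the other.
\item $e=t-1$, $d_i=2$, $\delta(Y_i)=1$. Then $Y_i$ is the holonomy cover of $W$.
\item $e=0$, $t=1$, $d_i=4$, $\delta(Y_i)=0$. Then $Y_i\in\cQ(-1^4)$ by \eqref{E:dim}. If $\Lambda$ is the lattice spanned by the sides of the triangle, then $W=\bC/(\Lambda\rtimes\pm1)$ and $Y_i=\bC/(2\Lambda\rtimes\pm1)$.
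\end{enumerate}
In every case $\pi_i$ is a regular cover determined by $W$ and $\delta(Y_i)$. If $\delta(Y_1)=\delta(Y_2)$, then $g_1$ and $g_2$ are lifts of one map to one regular cover. As $Y$ is connected, they have the same fibers. Otherwise $t=1$, and the $Y_i$ lie in $\cH(0)$ and $\cQ(-1^4)$.
\end{proof}

\subsection{The torus and the pillowcase}\label{SS:exc}

\begin{proof}[Proof of Proposition \ref{P:exc}]
The set $S_2$ is the full preimage of a saddle connection on the torus $Y_1$, and $g_1(S_1)$ is a different saddle connection that does not cross it. Apply a linear map, and shear and dilate the $\bfC_i$. We may then assume that $Y$ is tiled by unit squares with corners $g_i^{-1}(\Sigma_{Y_i})$, that $S_2$ is the union of all vertical edges, and that $\bfC_1$ is horizontal of height one. The pillowcase $Y_2$ consists of two squares. Since $\cM$ has dimension four and rank at least two, $p$ is injective on $T\cM$.

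Any corner on the boundary of $\bfC_1$ also lies in $\overline\bfC_2$, and so is a vertex. The other corners map to poles of $Z_2$. So the two squares of $Z_2$ form a horizontal cylinder with two vertices on each side. By the list of three-dimensional strata, it is a complex envelope in $\cQ(2,-1^2)$, and $D_1$ is simple of circumference one.

Thus every square of $X$ has one horizontal edge on $\bfC_1$, which we call its \emph{head}. The opposite edge, its \emph{tail}, is glued to another tail, and both vertical edges lie on $\bfC_2$.

The square of $Z_1$ forms a vertical simple cylinder, so there are two cases:
\begin{enumerate}
\item[(A)] $Z_1\in\cH(0,0)$, and $D_2$ is simple of circumference one;
\item[(B)] $Z_1\in\cQ(2,-1^2)$, and $D_2$ is a complex envelope of circumference two.
\end{enumerate}
Shear $\bfC_2$ so as to shift one side of $D_2$ relative to the other, by $1$ in case (A) and by $\frac12$ in case (B). Call the result $X'$. The sheared $Z_1$ consists of a single horizontal cylinder. In case (A) it has height $1$. In case (B), a horizontal line leaving the square at height $y$ returns through the same edge at height $1-y$. So the cylinder has height $\frac12$, and one of its sides runs along the middle of the square.

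By Assumption CP, and since endpoints of heads are vertices, the complement of $\bfC_1$ in $X'$ consists of a collection $\bfF$ of horizontal cylinders of equal height. They stay parallel in $\cM$, by \eqref{E:TM}. The next two arguments are adapted from \cite[Section 8.4]{AW}.

\begin{sublem}\label{SL:tail}
Some side of a cylinder of $\bfF$ contains a tail but no head.
\end{sublem}

\begin{proof}
We first check that $\bfC_2$ has a vanishing saddle connection on $X'$. Horizontal segments across $\overline\bfC_2$ pair off the corners along its sides, so it suffices that more than half of these corners are vertices. In case (B) all are, since they lie over the zero of $Z_1$. In case (A), every vertical edge has a vertex at its head end, and Assumption CP for $f_2$ shows that some edge also has one at its tail end.

So collapsing $\bfC_2$ on $X'$ leads to a boundary component of dimension at most three. Pass to the holonomy double cover if necessary, and take a component of the limit. By Theorem \ref{T:tools}(a) and (c), it lies in a rank one subvariety to which
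\[
v=3\sigma_1-\operatorname{Im}\omega
\]
is tangent. An upward crossing of $\bfC_1$ contributes $2$ to $v$, and an upward crossing of a square contributes $-1$. So $v$ vanishes on the horizontal core curves and on the closed vertical geodesics through the squares. In rank one, $p(v)$ is a combination of $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$. Hence $p(v)=0$.

Suppose the sublemma is false. Starting from a head, go up across $\bfC_1$ and across one square to reach a tail. Then travel horizontally, just inside the cylinder of $\bfF$, to a head on the same side, and repeat. Some head recurs, giving a closed curve on which $v$ is positive. This is a contradiction.
\end{proof}

\begin{sublem}\label{SL:attack}
The number $n(F)$ of sides of $F\in\bfF$ that contain a head is independent of $F$.
\end{sublem}

\begin{proof}
Shear $\bfC_1$ by $\frac12$ and shrink it to height zero. There is no vanishing saddle connection, so the surface stays in $\cM$, and there is now a vertex at the midpoint of every head. Continue along the same line in period coordinates, to height $-\epsilon$. These vertices move a distance $\epsilon$ into the squares, so $F$ keeps its circumference and loses height $n(F)\epsilon$. The heights were equal, so Theorem \ref{T:tools}(d) gives the claim.
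\end{proof}

In case (B), only one side of each cylinder of $\bfF$ contains heads or tails. The cylinder of Sublemma \ref{SL:tail} then has $n=0$, contradicting Sublemma \ref{SL:attack}. So we are in case (A), and that cylinder has $n=1$. Hence, in each cylinder of $\bfF$, all heads point the same way. This also holds before shearing $\bfC_2$, by the description of $Z_2$.

Along a cylinder of $\bfC_2$, then, the square in position $m$ on the left points the same way as those in positions $m$ and $m+1$ on the right. So all squares along that cylinder point the same way.

Build $Z$ from one square as follows. Join its vertical edges by $D_2$, fold its tail in half, and attach to its head the simple envelope obtained from $D_1$ as the quotient by rotation through $\pi$. Then $Z\in\cQ(3,-1^3)$. Map each square of $X$ to this square, head to head. This extends over $\bfC_2$ by the previous paragraph, and over $\bfC_1$ by means of $f_2$, to a cover $f:X\to Z$. The space $f^*T_Z$ contains $\operatorname{Re}\omega$, $\operatorname{Im}\omega$, $\sigma_1$ and $\sigma_2$, which form a basis of $T\cM$. Since $\dim T_Z=4$, we get $T\cM=f^*T_Z$.
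\end{proof}

This completes the proof of Theorem \ref{T:full}.

\section{Diamonds with Abelian and quadratic doubles}\label{S:double}

In this section we prove Theorem \ref{T:double}. We will use the following once.

\begin{thm}[\cite{AWmarked}]\label{T:pair}
Consider an invariant subvariety that becomes a quadratic double of rank at least two when marked points are forgotten. Suppose that two marked points can be moved by equal displacements, fixing everything else, but cannot be moved separately. Then they are exchanged by a translation involution of the underlying surface.
\end{thm}

Indeed, by \cite[Theorem 1.3 and Section 2]{AWmarked} the two points have the same image under a translation cover, and by \cite[Lemmas 3.3 and 4.5]{AWmarked} this cover has degree two.

\subsection{The base}

Let $I_i$ be the involution of $X_i$, with $I_i^*\omega=\varepsilon_i\omega$. By Lemma \ref{L:setup} it descends to $Y$. The fixed space of $\varepsilon_iI_i^*$ on $H^1(Y,\Sigma;\bC)$ is $T\cM\cap T_Y$, for both $i$. The $I_i$ generate a finite group, which preserves an inner product, and an orthogonal involution is determined by its fixed space. Therefore
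\begin{equation}\label{E:sign}
(I_1I_2)^*=\varepsilon_1\varepsilon_2\quad\text{on }H^1(Y,\Sigma;\bC).
\end{equation}

Suppose $\varepsilon_1=\varepsilon_2$. An automorphism acting trivially on $H^1(Y,\Sigma;\bC)$ is the identity, so $I_1=I_2$ on $Y$. Lemma \ref{L:glue} gives a cover $f$ of degree two. Its involution preserves $\Sigma_X$: points of $\overline\bfC_1\cap\overline\bfC_2$ are vertices, and any other point can be examined on $X_1$ or $X_2$. So $f$ defines a double, and Lemma \ref{L:glue} proves the theorem in this case.

From now on, let $T=I_1$ preserve $\omega$ and let $J=I_2$ negate it. Then $D_2$ is simple. So $\bfC_2$ is a connected or disconnected double cover of a simple cylinder, $S_2$ is a pair of saddle connections $s,Ts$, and
\begin{equation}\label{E:star}
T\cM=\{v\in T_{X_2}:J^*v=-v\}\oplus\bC\sigma_2.
\end{equation}

By \eqref{E:sign}, $(JT)^2$ is the identity on $Y$. So $J$ induces an involution $\tau$ of the connected surface $Y_1=Y/T$, acting as $-1$ on relative cohomology. An involution with this action preserves every cylinder $E$, because a saddle connection crossing $E$ from side to side must also cross the image of $E$. This applies to $\tau$ and to $JT$.

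Let $\bar s$ be the image of $s$ in $Y_1$. It is homologous to $\tau\bar s$, up to orientation. Cut $Y_1$ along all saddle connections homologous to $\bar s$. After a perturbation each piece contains a cylinder, so $\tau$ preserves each piece and exchanges its two boundary saddle connections. Hence $\bar s$ and $\tau\bar s$ are the only saddle connections in their class.

The set $S_1$ is $J$-invariant, so it meets $S_2\cup JS_2$ only at vertices. Its saddle connections stay parallel to each other, and by the above they do not stay parallel to $s$. If $\tau\bar s\ne\bar s$, Lemma \ref{L:slit} shows that one of the two slit pieces of $Y_1$ contains none of their images. Call this piece $B$. If $\tau\bar s=\bar s$, let $B$ be empty. We regard the preimage $\widetilde B\subset Y$ also as a subsurface of $X_2$ and of $X$.

\subsection{Extending the translation involution}

\begin{lem}\label{L:extend}
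Either $\cM$ is a quadratic double, or every surface of $\cM$ near $X$ has a translation involution $T_0$ that agrees with $T$ on $\bfC_2$. We do not claim that $T_0$ preserves marked points.
\end{lem}

\begin{proof}
It suffices to construct $T_0$ on a dense set of nearby surfaces. The involution $T$ is already defined on $U=\overline\bfC_2\cup\widetilde B$. We will modify $X$ only inside $U$, respecting $T$. An extension of $T$ to the modified surface then restricts to the complement of $U$, and so gives $T_0$.

Suppose $B$ is neither empty nor a simple cylinder. Choose a simple cylinder in it by Lemma \ref{L:slit}. Being $\tau$-invariant, this cylinder borders neither $\bar s$ nor $\tau\bar s$, and its preimage is $J$-invariant. Shear the preimage to create vanishing saddle connections, and collapse it. If the preimage is connected there are two ways to do this, and we choose one that keeps $X_2$ connected. Both \eqref{E:sign} and \eqref{E:star} persist, by Theorem \ref{T:tools}(c). Repeating, we may assume that $B$ is empty or a simple cylinder.

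\head{Case 1: $B$ is empty.}
The two vanishing saddle connections $u,u'$ divide $\bfC_2$ into two rectangles, lying over $s$ and $Ts$. Since $J$ preserves $S_2$, it extends to $X$ by rotating these rectangles. By \eqref{E:star}, $T\cM$ consists of the anti-invariant classes that agree on $u$ and $u'$. If $J$ exchanges $u$ and $u'$, this is no condition, and $\cM$ is a quadratic double.

Otherwise $u$ runs from $Jx$ to $x$ and $u'$ from $Jx'$ to $x'$, for some vertices $x,x'$. The class $\beta=u-u'$ is anti-invariant. It is nonzero, since otherwise $u\cup u'$ would separate and $X_2$ would be disconnected. Lemma \ref{L:abel} gives an involution $\iota$, and $\iota x=Jx'$ because $\partial\beta=(x+Jx')-(Jx+x')$.

So $T_0=J\iota$ is a translation involution preserving the set of vertices of $\bfC_2$. It permutes cylinders once the other marked points are forgotten. As it persists when $\bfC_2$ alone is dilated, it preserves $\bfC_2$. It must therefore agree with $T$ there.

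\head{Case 2: $B$ is a cylinder, and exactly one of $\widetilde B$ and $\bfC_2$ is connected.}
We collapse $\widetilde B$ as well. If it is disconnected, then $J$ exchanges its two cylinders, since $JT$ preserves each. So $Js=Ts$ after the collapse, and $X_2$ stays connected.

If $\widetilde B$ is connected, collapse it so as to identify $s$ with $Js$. Here $\widetilde B/J$ is a complex envelope. By Theorem \ref{T:MZ} the complement of $\widetilde B$ in $X_2$ has two components, exchanged by $J$, so $X_2$ again stays connected.

In both situations the extension of $J$ over $\bfC_2$ preserves each of $u$ and $u'$. So the construction of $T_0$ in Case 1 applies.

\head{Case 3: $B$ is a cylinder, and $\widetilde B$ and $\bfC_2$ are both connected or both disconnected.}
The vertices between $\widetilde B$ and $\bfC_2$ are then two marked points exchanged by $T$. By \eqref{E:star} they can be moved together but not separately. Forgetting them gives $X_2$ with $\widetilde B$ deformed, which lies in a quadratic double. The rank is at least two, since $\bfC_1$ and $\bfC_2$ are generically not parallel. Theorem \ref{T:pair} provides $T_0$.
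\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T:double}}

We may assume that $T_0$ exists. It preserves $\bfC_2$, so it descends to $X_2$ and preserves $S_2$ there.

\head{Case 1: the boundary of $D_1\subset Z_2$ contains no marked point.}
When marked points are forgotten on $X_2$, the set $\overline\bfC_1$ is still the closure of one or two cylinders. Since $T_0$ persists when they are dilated, it preserves this set. It also preserves the set of points in it over vertices of $D_1$. Indeed, these are the zeros on its boundary and, if $D_1$ has a fold, two antipodal points on the middle curve of a single cylinder.

So $T_0$ descends to $X_1$, where it equals $T$ because the two agree on $\bfC_2$. Hence $\bar X=X/T_0$ collapses to $Z_1$. By \eqref{E:TM}, $T\cM$ is the pullback of $L=T_{Z_1}\oplus\bC\bar\sigma$, where $\bar\sigma$ is the standard shear of the image of $\bfC_1$.

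The at most two vanishing saddle connections of $D_1$ have at most four lifts, which $T_0$ permutes freely. So $\bar X$ has either one vanishing saddle connection, or two, $u$ and $u'$, of equal length. Thus $L=T_{\bar X}$ or $L$ is the hyperplane $\ker(u-u')$. In the second case $\cM$ has codimension one in a full locus of translation double covers, and it is a full locus of covers by Lemma \ref{L:abel}.

In the first case we claim that $T_0$ preserves $\Sigma_X$, so that $\cM$ is an Abelian double. Off $\overline\bfC_1$ this holds because $\cM_1$ is a double. On $\overline\bfC_1$ it could fail only at a marked point over a pole of $D_1$. But such a point would produce two cylinders on $\bar X$ whose heights are always equal, which is impossible in a stratum.

\head{Case 2: the boundary of $D_1$ contains a marked point.}
Let $x_1,x_2\in X_2$ be its preimages. In $\cM_2$ they can be moved in opposite directions while all other vertices stay fixed. So $T_0x_k$, which moves in the same direction as $x_k$, is generically not a vertex. As $T_0$ preserves the endpoints of $S_2$, neither $x_k$ lies on $S_2$. Hence both are marked points of $X$.

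By Theorem \ref{T:MZ}, $D_1$ has a single vanishing saddle connection. Let $u_k$ be its lift starting at $x_k$. Sliding each $x_k$ to the far end of $u_k$ is a deformation in $\cM$ that does not change the underlying surface. Its limit $X^\flat$ differs from $X_1$ by an element of $T\cM\cap T_{X_1}$, which is small if we first make $\bfC_1$ thin. So $X^\flat\in\cM_1$, and its involution $T$ acts on the underlying surface of $X$.

The quotient $X/T$ is $X^\flat/T$ with two more marked points, the images of $x_1$ and $x_2$. The space $T\cM$ is spanned by $T\cM_1$ and the sliding deformation, so it is the pullback of the hyperplane $\ker(u_1+u_2)\subset T_{X/T}$. Again $\cM$ has codimension one in a full locus of translation double covers, and Lemma \ref{L:abel} shows that it is a full locus of covers. \qed

\begin{thebibliography}{EMM15}

\bibitem[AEM17]{AEM} A.~Avila, A.~Eskin, and M.~M\"oller, \emph{Symplectic and isometric $\mathrm{SL}(2,\mathbb R)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. \textbf{732} (2017), 1--20.

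\bibitem[AW]{AW} P.~Apisa and A.~Wright, \emph{Reconstructing orbit closures from their boundaries}, arXiv:2011.08807.

\bibitem[AW21]{AWmarked} P.~Apisa and A.~Wright, \emph{Marked points on translation surfaces}, Geom. Topol. \textbf{25} (2021), arXiv:1708.03411.

\bibitem[AW23]{AWhigh} P.~Apisa and A.~Wright, \emph{High rank invariant subvarieties}, Ann. of Math. (2) \textbf{198} (2023), arXiv:2102.06567.

\bibitem[CW21]{CW} D.~Chen and A.~Wright, \emph{The WYSIWYG compactification}, J. Lond. Math. Soc. (2) \textbf{103} (2021), arXiv:1908.07436.

\bibitem[EM18]{EM} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\mathrm{SL}(2,\mathbb R)$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 95--324.

\bibitem[EMM15]{EMM} A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\mathbb R)$ action on moduli space}, Ann. of Math. (2) \textbf{182} (2015), 673--721.

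\bibitem[Fil16]{Fil} S.~Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. (2) \textbf{183} (2016), arXiv:1311.2350.

\bibitem[M\"ol06]{Mol} M.~M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. \textbf{165} (2006), 633--649.

\bibitem[MW17]{MW} M.~Mirzakhani and A.~Wright, \emph{The boundary of an affine invariant submanifold}, Invent. Math. \textbf{209} (2017), 927--984.

\bibitem[MZ08]{MZ} H.~Masur and A.~Zorich, \emph{Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials}, Geom. Funct. Anal. \textbf{18} (2008), 919--987.

\bibitem[NPS20]{NPS} D.-M.~Nguyen, H.~Pan, and W.~Su, \emph{Existence of closed geodesics through a regular point on translation surfaces}, Math. Ann. \textbf{376} (2020), arXiv:1712.09066.

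\bibitem[Wri15]{Wcyl} A.~Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. \textbf{19} (2015), 413--438.

\end{thebibliography}
\end{document}
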